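# Critical sets in Latin squares can have linearly many empty cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critical set is a minimal partial Latin square with a unique completion. In 1977 Nelder asked for the largest size lcs(n) of a critical set of order n. We prove that lcs(n) ≥ n² − 5n − O(1), and hence that lcs(n) = n² − Θ(n). This disproves two conjectures of Bean and Mahmoodian. We also prove that every Latin square has a critical set with at least (1/2 − o(1))n^{5/3} empty cells. This is best possible up to the constant, and closes a gap left by Ghandehari, Hatami and Mahmoodian. Finally, we show that the family of Latin squares of order n has VC-dimension n² − n^{5/3−o(1)}.

## 1. Introduction

We view a Latin square L of order n as a set of n² entries (row, column, symbol). A subset of L is a *defining set* if L is its only completion. A minimal defining set is a *critical set*. Write lcs(n) for the largest size of a critical set in any Latin square of order n, and scs(L) for the smallest size of a critical set of L.

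Nelder [14] asked for the sizes of the smallest and largest critical sets of order n. Bean [4] recently showed that the smallest size is ⌊n²/4⌋. For the largest, even the order of magnitude of the number of empty cells has been unknown.

### Largest critical sets

Curran and van Rees [10] proved lcs(n) ≤ n² − n. Bean and Mahmoodian [5] improved this to n² − 3n + 3, and Horak, Aldred and Fleischner [13] to n² − 7n/2 + o(n). The best previous lower bounds were:

- lcs(n) ≥ n² − n^{log₂3} when n is a power of two (Stinson and van Rees [15]);
- lcs(n) ≥ n² − (e + o(1))n^{5/3} in general (Ghandehari, Hatami and Mahmoodian [11]).

Bean and Mahmoodian [5, Conjectures 1 and 2] conjectured that lcs(n) ≤ n² − n^{3/2} and, more strongly, that lcs(n) ≤ n² − n^{log₂3}. Both conjectures fail for every sufficiently large n.

**Theorem 1.** There is an absolute constant C such that lcs(n) ≥ n² − 5n − C for all n. Consequently n² − lcs(n) = Θ(n).

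A partial Latin square is *premature* if it has no completion, but deleting any one entry makes it completable. Branković, Horák, Miller and Rosa [7] showed that such a square has at least 3n − 4 empty cells, and Černý [8] improved this to 7n/2 − o(n). Our construction shows that the linear order is correct here too.

**Theorem 2.** For all large n there is a premature partial Latin square of order n with at most 5n + C empty cells.

### The hardest squares to define

Ghandehari, Hatami and Mahmoodian [11] proved

$$n^2-(e+o(1))n^{5/3}\ \le\ \max_L \operatorname{scs}(L)\ \le\ n^2-\tfrac{\sqrt\pi}{2}\,n^{3/2}.$$

Hatami and Qian [12] call this maximum the teaching dimension of Latin squares, and asked for an improvement of either exponent. We show that 5/3 is the right one.

**Theorem 3.** Every Latin square L of order n satisfies

$$\operatorname{scs}(L)\le n^2-\frac{n^2}{2\lceil n^{1/3}\rceil}.$$

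Consequently max_L scs(L) = n² − Θ(n^{5/3}).

A set S of triples is *shattered* if every subset of S equals S ∩ L for some Latin square L of order n. Let VC(n) be the largest size of a shattered set. Hatami and Qian [12] proved VC(n) ≥ n² − (e + o(1))n^{5/3}, and raised the problem of improving the upper bound n² − Ω(n).

**Theorem 4.** VC(n) ≤ n² − n^{5/3} exp(−O(√(log n))). Consequently n² − VC(n) = n^{5/3−o(1)}.

### Method

Our approach has parallels with the treatment of forcing sets for Miura folding patterns by Ballinger, Damian, Eppstein, Flatland, Ginepro and Hull [2]. They turn a 3-colouring into an Eulerian orientation, in which alternative solutions correspond to directed cycles. A set is then forcing exactly when the part it leaves free is acyclic.

Both steps have loose analogues here. For Theorems 1 and 2, we orient the graph of the empty cells by its row–column–symbol colouring, so that completions are described by directed cycle covers of an Eulerian digraph. For Theorem 3, we choose the empty cells so that a second completion would give a directed cycle in an acyclic digraph.

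Several other ideas deserve credit. Our gadgets are in the spirit of the absorbers and transformers of Barber, Kühn, Lo and Osthus [3]. The quadratic energy in Section 4 goes back to Behrend [6] and Strassen [16], and our random heights resemble the hashing of Coppersmith and Winograd [9]. A random ordering of the entries was used in [11].

## 2. Preliminaries

Give the rows, columns and symbols the colours 0, 1 and 2, read modulo 3. A Latin square is then a decomposition of the edges of K_{n,n,n} into triangles. A partial Latin square is a *packing*, that is, a set of edge-disjoint triangles.

For a packing P, let G(P) be the union of its triangles, and let d_P(v) be the number of its triangles containing v. Call P *rigid* if it is the only triangle decomposition of G(P).

For T ⊆ L, the completions of L∖T correspond to the triangle decompositions of G(T). Hence

> L∖T is a defining set of L if and only if T is rigid.

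Our new bounds rely on one external result, used only for Theorems 1 and 2. We state it in the language of triangles.

**Completion Theorem** (Andrén, Casselgren and Markström [1, Theorem 1]). There is γ > 0 such that the following holds for every N. Let P be a packing in K_{N,N,N} with d_P(v) ≤ γN for all v. Let Φ be a set of triangles with Φ ∩ P = ∅, such that every edge lies in at most γN members of Φ. Then some Latin square of order N contains P and contains no member of Φ.

## 3. Large critical sets

We shall find a Latin square L and a rigid set T ⊆ L of about 5n entries, such that T ∪ {e} is not rigid for all but O(1) entries e ∈ L∖T.

### 3.1 Completions as cycle covers

Let H be a graph properly coloured with 0, 1 and 2. Orient each edge from colour i to colour i+1, so that every triangle is a directed cycle. Suppose that this orientation is *Eulerian*: each vertex v has the same indegree and outdegree δ(v). The *excess* of a packing P in H is the function

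$$v\mapsto d_P(v)-(\delta(v)-1).$$

Form H⁺ by adding three pairwise non-adjacent vertices ∞₀, ∞₁, ∞₂. The vertex ∞ᵢ has colour i and is joined to every vertex of H of the other two colours.

**Lemma 5.**

(a) Discarding the triangles that contain some ∞ᵢ gives a bijection from the triangle decompositions of H⁺ to the packings in H of excess zero.

(b) Let e consist of three pairwise non-adjacent vertices of H, one of each colour. Suppose that a packing P in H has excess 1 on e and 0 elsewhere. Then H⁺, together with the three edges of e, has a triangle decomposition that contains P and does not contain e.

*Proof.* To *cone* an arc, add to it the vertex ∞ᵢ of the third colour. Let v have colour i. The cone of an arc leaving v uses the edge v∞ᵢ₊₂, and the cone of an arc entering v uses v∞ᵢ₊₁. So the cones of a set of arcs cover each edge at ∞₀, ∞₁, ∞₂ exactly once if and only if every vertex of H has one entering and one leaving arc in the set. Call such a set a *cycle cover*.

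The arcs not used by a packing P give each vertex v indegree and outdegree δ(v) − d_P(v). They form a cycle cover exactly when P has excess zero. This proves (a).

In (b), the unused arcs together with the three arcs of e form a cycle cover. Cone these arcs and add P. ∎

### 3.2 A gadget

A *gadget* has six *inner* vertices aᵢ, bᵢ and three *roots* ρᵢ, where the subscript i ∈ {0,1,2} is the colour. Any two inner vertices of different colours are adjacent. The root ρᵢ is adjacent to aᵢ₊₁ and aᵢ₊₂. There are no other edges.

The orientation of the gadget is Eulerian, with δ(aᵢ) = 3, δ(bᵢ) = 2 and δ(ρᵢ) = 1. Its triangles are

$$A=a_0a_1a_2,\quad B=b_0b_1b_2,\quad A_i=a_ib_{i+1}b_{i+2},\quad B_i=b_ia_{i+1}a_{i+2},\quad R_i=\rho_ia_{i+1}a_{i+2}.$$

We use the following packings, which we call *states*.

| State | Triangles | Change in d_P from the resting state |
|---|---|---|
| resting | B, R₀, R₁, R₂ | none |
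| fired | B₀, B₁, B₂ | −1 at each of ρ₀, ρ₁, ρ₂ |
| aᵢ-state | Aᵢ, Bᵢ, Rᵢ₊₁, Rᵢ₊₂ | +1 at aᵢ and −1 at ρᵢ |
| bᵢ-state | B, Bᵢ, Rᵢ₊₁, Rᵢ₊₂ | +1 at bᵢ and −1 at ρᵢ |

The resting state covers each aᵢ twice, each bᵢ once and each root once. Note also that the six triangles Aᵢ, Rᵢ (i = 0,1,2) decompose the whole gadget.

**Lemma 6.** A packing in the gadget that covers each aᵢ twice and each bᵢ once is the resting state or the fired state.

*Proof.* There are three possibilities for the triangles that cover b₀, b₁, b₂.

1. They are B₀, B₁, B₂. These already cover each aᵢ twice, so the state is fired.
2. B is the only one. The other triangles then come from A, R₀, R₁, R₂, and A shares an edge with every Rⱼ. Covering each aᵢ twice requires R₀, R₁, R₂, so the state is resting.
3. They are Aᵢ and Bᵢ for some i. Each of a₀, a₁, a₂ must then be covered exactly once more. The triangle A shares an edge with Bᵢ, so it is unavailable. Each Rⱼ covers two of the three vertices, so this case is impossible by parity. ∎

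### 3.3 How the gadgets are connected

Write a list of ordered triples as the rows of an array with three columns. Call the list *balanced with support W* if every column contains each element of the set W exactly once, and nothing else.

Fix k ≥ 1. Let X = {x₁,…,x_k}, Y = {y₁,…,y_k} and Z = {z₁,…,z_k} be disjoint sets. Let Ω = X ∪ Y ∪ Z ∪ {w}, where w is one more element. Elements with the same subscript are *partners*. The k triples (xⱼ, yⱼ, zⱼ) are the *main triples*.

For distinct a, b ∈ Ω∖{w}, put

$$[a,b]_0=(w,a,b),\qquad [a,b]_1=(b,w,a),\qquad [a,b]_2=(a,b,w).$$

Define a label λ(a,b) by the following table.

| λ(a,b) | b ∈ X | b ∈ Y | b ∈ Z |
|---|---|---|---|
| a ∈ X | 0 | 2 | 1 if partners, otherwise 2 |
| a ∈ Y | 2 if partners, otherwise 0 | 1 | 0 |
| a ∈ Z | 1 | 0 if partners, otherwise 1 | 2 |

The *auxiliary triples* are the triples [a,b]ᵢ with i ≠ λ(a,b). There are 6k(3k−1) of them. Every main or auxiliary triple has three distinct entries.

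**Lemma 7.**

(a) No nonempty list of main and auxiliary triples is balanced.

(b) Let t = (t₀,t₁,t₂) ∈ Ω³ satisfy at least two of the conditions t₀ ∈ X, t₁ ∈ Y, t₂ ∈ Z. If t is not a main triple, then t together with some auxiliary triples forms a balanced list whose support contains w.

*Proof.* (a) Suppose that such a list is balanced. Each element of the support occurs exactly three times, and no row is repeated. Counting occurrences of w shows that there are either zero or three auxiliary rows.

Distinct main triples are disjoint. So the elements of each main row need six further occurrences, all in auxiliary rows. Each auxiliary row has only two entries other than w. Hence there are exactly three auxiliary rows, one with w in each position, and at most one main row.

Suppose that there is no main row, and let (w,a,b) be the row beginning with w. The support is {w,a,b}, so the other rows are (b,w,a) and (a,b,w). One of these three rows is [a,b]ᵢ with i = λ(a,b), which is not auxiliary.

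Suppose instead that there is a main row (x,y,z). The support is {w,x,y,z}, and there are three possibilities for the row beginning with w.

- It is (w,z,y) = [z,y]₀. But λ(z,y) = 0.
- It is (w,x,y). The row ending in w then has middle entry z, so it is (y,z,w). The remaining row is (z,w,x) = [x,z]₁. But λ(x,z) = 1.
- It is (w,z,x). The row with middle entry w then ends in y, so it is (z,w,y). The remaining row is (y,x,w) = [y,x]₂. But λ(y,x) = 2.

Each case is a contradiction.

(b) Let σ fix w and map xⱼ ↦ yⱼ ↦ zⱼ ↦ xⱼ. The table gives λ(σa,σb) = λ(a,b) + 1 modulo 3. The map (t₀,t₁,t₂) ↦ (σt₂,σt₀,σt₁) fixes each main triple and sends [a,b]ᵢ to [σa,σb]ᵢ₊₁. It therefore preserves auxiliary triples. It also preserves balanced lists and permutes the three conditions cyclically.

So we may assume that t = (a,y,z) with y ∈ Y and z ∈ Z. Let u ∈ X be the partner of z. Add rows to t as follows.

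| Case | Added rows | Why they are auxiliary |
|---|---|---|
| a = w | (z,w,y), (y,z,w) | λ(y,z) = 0 |
| a = y | (w,z,u), (u,w,y), (z,u,w) | λ(z,u) = 1, λ(y,u) ≠ 1 |
| a = z | (w,u,y), (y,w,u), (u,z,w) | λ(u,y) = 2, λ(u,z) = 1 |
| a ∈ Y∖{y}, or a ∈ X is not a partner of z | (w,a,y), (z,w,a), (y,z,w) | λ(a,y) ≠ 0, λ(a,z) ≠ 1, λ(y,z) = 0 |
| a ∈ Z∖{z}, or a ∈ X is not a partner of y | (w,z,a), (z,w,y), (y,a,w) | λ(z,a) ≠ 0, λ(y,z) = 0, λ(y,a) = 0 |

In each case, reading the three columns shows that the list is balanced and that its support contains w. The cases cover every a, because an element a ∈ X that is a partner of both y and z would make t a main triple. ∎

### 3.4 The graph H

Fix an integer k₀ > 1/γ, and let n be large. Choose k ∈ {k₀, k₀+1} with k ≡ n (mod 2), and put

$$N=n-1,\qquad \kappa=3k+1+24k(3k-1),\qquad g=(N-\kappa)/2.$$

Then g is a positive integer, and κ is bounded by an absolute constant.

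For each ω ∈ Ω take a *root triangle* ω⁰ω¹ω², where ωⁱ has colour i. These triangles are vertex-disjoint. For a main or auxiliary triple t, a *t-gadget* is a gadget with six new inner vertices whose root of colour i is (tᵢ)ⁱ. Let H consist of:

- the root triangles;
- two t-gadgets for each auxiliary triple t;
- g *main gadgets*, divided as evenly as possible among the k main triples.

Call the inner vertices of main gadgets *ordinary*, and all other vertices *special*. Each colour has 2g ordinary and κ special vertices, so N vertices in all.

The graph H is an edge-disjoint union of Eulerian digraphs, so it is Eulerian. At a root v, the value δ(v) is one more than the number of gadgets containing v.

The roots of a gadget lie in three different root triangles, so they are pairwise non-adjacent in H. Hence every triangle of H is a root triangle or a triangle of a single gadget.

Let P₀ be the packing in which every gadget is resting and no root triangle is used. It has excess zero. Let T be the corresponding decomposition of H⁺ from Lemma 5(a).

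**Lemma 8.** T is rigid.

*Proof.* Let P be a packing in H of excess zero. By Lemma 6, each gadget is resting or fired. Let W be the set of those ω whose root triangle belongs to P. The excess of P at ωⁱ is

$$\mathbf 1[\omega\in W]-\#\{\text{fired gadgets whose triple } t \text{ has } t_i=\omega\}.$$

These numbers all vanish, so the triples of the fired gadgets form a balanced list with support W. By Lemma 7(a) the list is empty, and so is W. Thus P = P₀, and Lemma 5(a) finishes the proof. ∎

Assign a *type* in Ω to each vertex of H. The root ωⁱ has type ω, and the inner vertices of colour i in a t-gadget have type tᵢ. If vᵢ has colour i, the type of the triple v₀v₁v₂ is the ordered triple of their types. Let f = w⁰w¹w² be the root triangle of w, and note that f ∉ T.

**Lemma 9.** Let e = v₀v₁v₂ consist of pairwise non-adjacent vertices of H, where vᵢ has colour i. Suppose that at least two of them are ordinary and that the type t of e is not a main triple. Then G(T ∪ {e}) has a triangle decomposition that contains f and does not contain e.

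*Proof.* Ordinary vertices of colours 0, 1 and 2 have types in X, Y and Z respectively. So Lemma 7(b) gives auxiliary triples that, together with t, form a balanced list with some support W containing w. Modify P₀ in three steps.

1. For each inner vertex vᵢ of e, put its gadget into the vᵢ-state. These gadgets are distinct, because inner vertices of different colours in one gadget are adjacent.
2. For each of the auxiliary triples supplied by Lemma 7(b), fire one of its two gadgets, choosing one not used in step 1. This is possible because at most one vertex of e is special.
3. Add the root triangles of all ω ∈ W.

The result is a packing, since the gadgets and root triangles are edge-disjoint.

For each i, step 1 adds 1 to the excess at vᵢ and subtracts 1 at (tᵢ)ⁱ. This also holds when vᵢ is a root, since then vᵢ = (tᵢ)ⁱ and nothing is done. Because the list is balanced, steps 2 and 3 together add 1 at each (tᵢ)ⁱ and change nothing else.

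The final packing thus has excess 1 on e and 0 elsewhere, and it contains f. Apply Lemma 5(b). ∎

### 3.5 Proofs of Theorems 1 and 2

Regard H as a spanning subgraph of K_{N,N,N}. Let Q consist of all root triangles, together with the six triangles Aᵢ, Rᵢ of every gadget. Then Q is a triangle decomposition of H. If there are p gadgets in all, then N = 3k + 1 + 2p, so

$$|Q|=3k+1+6p\le 3N.$$

Let Φ be the set of triangles of K_{N,N,N} that are not in Q and whose type is a main triple.

We check the hypotheses of the Completion Theorem. For large n, the number of vertices with any given colour and type is at most

$$\kappa+2\lceil g/k\rceil\le N/k+\kappa+2\le\gamma N.$$

The value d_Q(v) = δ(v) is at most 3 at an inner vertex. At a root it is at most the number of vertices with the same colour and type. So d_Q(v) ≤ γN for all v. A main triple is determined by any one of its entries, so each edge lies in at most γN members of Φ.

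There is therefore a Latin square L₀ of order N that contains Q and avoids Φ. Since Q decomposes H and T decomposes H⁺, the set

$$L=(L_0\setminus Q)\ \cup\ T\ \cup\ \{\infty_0\infty_1\infty_2\}$$

is a Latin square of order n.

Call an entry of L₀∖Q *good* if it has at least two ordinary vertices. At most 3κ² entries contain two or more special vertices. So the number of good entries is at least

$$N^2-3N-3\kappa^2=n^2-5n+4-3\kappa^2. \tag{1}$$

A good entry e uses no edge of H and is not in Φ, so it satisfies the hypotheses of Lemma 9. Replace T ∪ {e} in L by the decomposition from that lemma. This gives a Latin square Lₑ with

$$L\setminus(T\cup\{e\})\subseteq L_e,\qquad f\in L_e,\qquad e\notin L_e. \tag{2}$$

**Proof of Theorem 1.** By Lemma 8, L∖T is a defining set, so it contains a critical set. This critical set contains every good entry e, since otherwise (2) would make Lₑ a second completion. Now (1) gives the bound for large n, and increasing C covers the remaining n. The statement n² − lcs(n) = Θ(n) follows from the bound lcs(n) ≤ n² − 3n + 3 of [5]. ∎

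**Proof of Theorem 2.** The edges of f lie in G(T), so (L∖T) ∪ {f} is a partial Latin square. It has no completion, because T is rigid and f ∉ T. Take a minimal subset of it with no completion. This subset is premature, and by (2) it contains every good entry. Apply (1). ∎

## 4. Defining sets in an arbitrary Latin square

### 4.1 Heights and rivals

Let L be any Latin square of order n. Give each vertex v of K_{n,n,n} a *height* h(v) ∈ ℤᵈ. The *energy* of a triangle rcs is

$$\|h(r)+h(c)+h(s)\|^2=\sum_{uv\in\{rc,\,cs,\,sr\}}\Big(\tfrac12\|h(u)\|^2+\tfrac12\|h(v)\|^2+2\langle h(u),h(v)\rangle\Big).$$

The right side is a sum over edges. Hence **all triangle decompositions of a given graph have the same total energy**. Call a triangle *level* if its energy is zero. Every other triangle has energy at least 1.

Let e = rcs ∈ L, and let s′ ≠ s be a symbol. There are unique entries rc′s′ and r′cs′ in L, and they satisfy c′ ≠ c and r′ ≠ r. Call them the *companions* of (e,s′). Call s′ a *rival* of e if

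$$h(r')=h(r),\qquad h(c')=h(c),\qquad h(s')=h(s).$$

**Lemma 10.** Let F ⊆ L consist of level entries, and let e = rcs ∈ F. If rcs′ is a level triangle of G(F) with s′ ≠ s, then s′ is a rival of e, and both companions of (e,s′) belong to F.

*Proof.* The edges rs′ and cs′ lie in G(F). So both companions belong to F and are level. Comparing the level triangles rcs and rcs′ gives h(s′) = h(s). Comparing rcs′ with the two companions gives h(c′) = h(c) and h(r′) = h(r). ∎

We choose the heights at random. Fix a positive integer q and put M = qᵈ.

Among the q² pairs in {0,…,q−1}², the sums 0,…,2q−2 occur with multiplicities 1,2,…,q,…,2,1. Delete the ⌊(q−1)/2⌋ smallest and the ⌈(q−1)/2⌉ largest sums, and let I be the set of the q remaining sums. The deleted sums account for ⌊q²/4⌋ pairs. So at least three quarters of the pairs have their sum in I.

Choose all heights independently. Row and column heights are uniform in {0,…,q−1}ᵈ, and symbol heights are uniform in (−I)ᵈ. Three facts follow.

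- **(H1)** Each entry is level with probability at least (3/4)ᵈ/M.
- **(H2)** Given the heights of the vertices of e = rcs, each symbol s′ ≠ s is a rival of e with probability M⁻³.
- **(H3)** Every triangle has energy at most 4dq².

For (H3), note that each coordinate of h(r) + h(c) and of −h(s) lies in [0, 2q−2].

### 4.2 Proof of Theorem 3

Take d = 1 and M = q = ⌈n^{1/3}⌉. Independently of the heights, order the entries of L uniformly at random. Let T be the set of level entries e with the following property: for every rival s′ of e, at least one companion of (e,s′) comes later than e.

We claim that T is rigid. Draw an arc from each e ∈ T to each later entry that is a companion of (e,s′) for some rival s′. This digraph is acyclic.

Suppose that D ≠ T is a triangle decomposition of G(T). The total energy of T is zero, so every triangle of D is level. The set T∖D is nonempty. Take any e = rcs in it.

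The edge rc lies in a triangle rcs′ ∈ D with s′ ≠ s. By Lemma 10, s′ is a rival of e and both companions lie in T. Each companion differs from rcs′ and shares an edge with it, so neither lies in D. One of them comes later than e.

Thus every member of T∖D has an arc to another member of T∖D. This gives a directed cycle, a contradiction. So T is rigid.

It remains to estimate |T|. An entry comes later than two other given entries with probability 1/3. By (H2) and the union bound, an entry that is level fails to belong to T with conditional probability at most (n−1)/(3M³) ≤ 1/3. With (H1), this gives

$$\mathbb E|T|\ \ge\ n^2\cdot\frac{3}{4M}\cdot\frac23=\frac{n^2}{2M}.$$

Some outcome has |T| ≥ n²/(2M). The defining set L∖T then contains a critical set of the required size. The matching lower bound on max_L scs(L) is the result of [11] quoted in the introduction. ∎

### 4.3 Proof of Theorem 4

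Let n be large and let S be shattered. We may assume that |S| ≥ n²/2. Some Latin square L contains S. Put T = L∖S and m = |T| = n² − |S|.

Choose

$$d=\lceil\sqrt{\log n}\,\rceil,\qquad q=\lceil(2n)^{1/(3d)}\rceil.$$

Then (2n)^{1/3} ≤ M ≤ 2ᵈ(2n)^{1/3} and q = exp(O(√(log n))).

Let F be the set of level entries of S that have no rival. By (H2), an entry that is level has a rival with conditional probability at most n/M³ ≤ 1/2. By (H1), we can therefore fix the heights so that

$$|F|\ \ge\ \frac{|S|\,(3/4)^d}{2M}\ \ge\ n^{5/3}\exp\big(-O(\sqrt{\log n})\big).$$

By Lemma 10, the only level triangles of G(F) are the members of F.

Since S is shattered, some Latin square L′ satisfies L′ ∩ S = S∖F. Then D = L′∖(S∖F) is a triangle decomposition of G(F ∪ T) that contains no member of F. It has |F| + m triangles. Its total energy equals that of F ∪ T, which is at most 4dq²m by (H3).

At most 3m triangles of D use an edge of G(T). Every other triangle of D lies in G(F) and is not a member of F, so it has energy at least 1. Hence

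$$|F|+m\le 3m+4dq^2m.$$

It follows that

$$m\ \ge\ \frac{|F|}{2+4dq^2}\ \ge\ n^{5/3}\exp\big(-O(\sqrt{\log n})\big).$$

Together with the lower bound on VC(n) from [12], this proves the theorem. ∎

## 5. Remaining questions

We have not determined the leading constants. The ratio (n² − lcs(n))/n lies asymptotically between 7/2 and 5. The ratio (n² − max_L scs(L))/n^{5/3} lies asymptotically between 1/2 and e.

The constant C in Theorem 1 is very large, because the constant γ in [1] is small. It would be interesting to find the smallest orders at which the two conjectures of Bean and Mahmoodian fail.
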